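\documentclass[a4paper,oneside,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Not}[Def]{Notation}
\newtheorem{Hyp}[Def]{Hypothesis}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}[Def]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
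\newcommand{\cR}{\mathcal{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}

\title{Minimal presentations of pro-$p$ Sylow subgroups\\ of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A complete Kac-Moody group over a finite field of characteristic $p$ has maximal pro-$p$ subgroups, which are known to be finitely generated when $p$ is large.
We prove that they are finitely presented, for every generalized Cartan matrix and every finite field, as soon as $p\geq 5$ and $p>M(M+2)$, where $M$ bounds the off-diagonal entries of the matrix.
All relations follow from relations between two simple root groups, and we compute their minimal number.
In $2$-spherical type, this solves the pro-$p$ congruence subgroup problem for the positive unipotent subgroup of the minimal Kac-Moody group.
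\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $A=(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix, not necessarily symmetrizable, and $M$ is the largest of the $|a_{ij}|$ with $i\neq j$ (zero if $|I|=1$).
To $A$ and to a finite field $\F_q$, where $q=p^m$, the construction of Mathieu and Rousseau \cite{Mathieu89,Rousseau} attaches a totally disconnected locally compact group, the complete Kac-Moody group.
It has an open maximal pro-$p$ subgroup $P=U^{ma+}(\F_q)$, called its pro-$p$ Sylow.
When $A$ is affine, $P$ is essentially the pro-$p$ Sylow of a quasi-split group over $\F_q((t))$.
When $A$ is indefinite, there is no such local field, and the Lie algebra of $P$ has exponential growth.

\subsection{Minimal number of relations}

For a pro-$p$ group $H$, we denote by $d(H)$ and $r(H)$ the minimal numbers of \textbf{generators} and of \textbf{relations}.
They are the dimensions of $H^1(H,\F_p)$ and $H^2(H,\F_p)$ \cite[I.4]{Serre}.

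Capdeboscq and R\'emy \cite{CR} proved that, if $p>M$, then $P$ is topologically generated by its simple root groups and $d(P)=m|I|$.
Loisel \cite{Loisel} obtained the corresponding count for quasi-split groups over local fields.
Finite presentation is known for split groups over $\F_q((t))$, where it has been derived from the congruence subgroup property of arithmetic groups \cite{Lubotzky,CLR}.
This tool does not exist in indefinite type. To our knowledge, it was not known whether $r(P)$ is finite for any indefinite matrix.

For $I'\subset I$, let $P_{I'}\subset P$ be the pro-$p$ Sylow attached to the corresponding submatrix.
Let $n_A$ be the number of pairs $\{i,j\}$ such that $i\neq j$ and $a_{ij}\neq0$.

\begin{Thm}\label{thm:intro1}
Assume that $p\geq5$ and $p>M(M+2)$.
Then $P$ is finitely presented, and it is the amalgam, in the category of pro-$p$ groups, of its subgroups $P_{I'}$ with $|I'|\leq2$.
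Writing $d=m|I|$, we have:
$$r(P)=\frac{d(d+1)}{2}+m\,n_A.$$
\end{Thm}

This is proved as Theorem \ref{thm:main}.
For instance, if $A$ is simply laced and $q=p\geq5$, a minimal pro-$p$ presentation of $P$ is
$$\big\langle\, x_i\ \big|\ x_i^p,\quad [x_i,x_j]\ \ (a_{ij}=0),\quad [x_i,[x_i,x_j]]\ \ (a_{ij}=-1)\,\big\rangle.$$
The assumption $p>M$, which is enough for generation, is not enough for the description as an amalgam (Remark \ref{rq:sharp}).
We do not decide whether $P$ is finitely presented for the primes excluded by the theorem.

\subsection{Pro-$p$ Sylows and the congruence subgroup problem}

Let $\Gamma\subset P$ be the subgroup generated by the positive real root groups. It is the positive unipotent subgroup of the minimal Kac-Moody group of Tits \cite{Tits}.
We say that $A$ is \textbf{$2$-spherical} if $a_{ij}a_{ji}\leq3$ for all $i\neq j$.
In that case the groups $P_{I'}$ with $|I'|\leq2$ are finite. Their amalgam $K$, in the category of abstract groups, is the \textbf{Kac-Moody-Steinberg group} \cite{EJ,CCKW}, and it maps onto $\Gamma$.

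The pro-$p$ completions of $\Gamma$ and $K$ play a central part in the construction of Golod-Shafarevich groups with property (T) \cite{ErshovT,EJ}.
They surject onto $P$. The \textit{pro-$p$ congruence subgroup problem} asks whether they are larger than $P$.

\begin{Thm}\label{thm:intro2}
Assume that $A$ is $2$-spherical, that $p\geq5$ and that $p>M(M+2)$.
Then the pro-$p$ completions of $K$ and of $\Gamma$ are both equal to $P$.
If $A$ has a submatrix of rank $3$ which is not of finite type, then $K$ is not residually $p$.
\end{Thm}

For a more precise version, see Corollary \ref{cor:csp}.
The last assertion applies to the hyperbolic Kazhdan groups of Kac-Moody-Steinberg type of \cite{CCKW}, for $p$ in our range.
Over $\mathbb{Q}$, residual nilpotence of such amalgams has been studied by Caprace and Marquis \cite{CM}.
The closure of $\Gamma$ in the automorphism group of the building is a quotient of $P$. Whether it equals $P$ is the problem of Gabber-Kac simplicity \cite{MarquisGK}, which we do not address.

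One step of our proof resembles the computation of the Frattini subgroup in \cite{Loisel}.
There, commutation relations are inverted: an element of a root group which does not correspond to a wall of the alcove is a commutator, up to terms lying further in the filtration.
We argue similarly for the Frattini quotient of the ideal of relations.
The graded algebra of $P$ usually needs infinitely many relations, and these are central modulo the Serre relations.
Hence the commutator of such a relation with a simple root group vanishes to first order.
We compute its next term, which appears $p-1$ steps further, and we prove that all the unwanted relations arise in this way.

Several ideas are borrowed.
Ershov \cite{ErshovN,ErshovD} proved finite presentation of certain pro-$p$ groups by showing that the extra relations of their Lie algebras disappear in the group.
Bounding an integrable module by Demazure modules is the method of Kumar \cite{Kumar} and Mathieu \cite{Mathieu88}.
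Lemma \ref{lem:curtis} is an argument of Curtis \cite{Curtis}.
In finite type, the comparison of a finite unipotent group with a Frobenius kernel is used in \cite{LN}.

\subsection{Structure of the paper}

In Sections \ref{sec:form} and \ref{sec:demazure}, we state the results of Kac-Moody theory that we need.
In Section \ref{sec:rankone}, we let the rank $1$ subgroups act on the Lie algebra defined by the Serre relations in characteristic $p$.
This provides, in Section \ref{sec:central}, a space of central elements.
In Section \ref{sec:steinberg}, we prove with a Steinberg module that these elements generate all the remaining relations of the restricted enveloping algebra.
In Section \ref{sec:generation}, we obtain them from the $p$-th powers of the generators.
We pass to the completed group algebra of $P$ in Section \ref{sec:degeneration}, and we invert the commutation relations in Section \ref{sec:inversion}.
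Section \ref{sec:presentation} concludes.
The logical dependencies are the following:

\begin{center}
\begin{tikzpicture}[->,thick,every node/.style={rectangle,draw}]
\node (a) at (0,0) {\ref{sec:rankone}};
\node (b) at (1.8,0) {\ref{sec:central}};
\node (c) at (3.6,0) {\ref{sec:steinberg}};
\node (d) at (5.4,0) {\ref{sec:generation}};
\node (e) at (1.8,-1.2) {\ref{sec:demazure}};
\node (f) at (5.4,-1.2) {\ref{sec:degeneration}};
\node (g) at (7.2,-0.6) {\ref{sec:inversion}};
\node (h) at (9,-0.6) {\ref{sec:presentation}};
\draw (a)--(b); \draw (b)--(c); \draw (c)--(d); \draw (e)--(c);
\draw (e)--(f); \draw (d)--(g); \draw (f)--(g); \draw (g)--(h);
\end{tikzpicture}
\end{center}

\section{Rank $1$ subgroups inside a Kac-Moody group}

We denote by $k$ an algebraic closure of $\F_p$.
The root lattice is $Q=\bigoplus_i\Z\alpha_i$, with height function $\hgt$.
Degrees in $Q$ are called \textbf{weights}.
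Except in Remark \ref{rq:sharp}, we make the following assumption.

\begin{Hyp}\label{hyp}
We have $p\geq5$ and $p>M(M+2)$. In particular, $p>M+2$ and $p>2M+2$.
\end{Hyp}

\subsection{The integral form and the Frobenius kernel}\label{sec:form}

Let $\mathfrak g$ be the complex Lie algebra generated by $e_i,f_i,h_i$, for $i\in I$, with the relations
\begin{equation}\label{eq:serre}
\begin{gathered}
{[h_i,h_j]}=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,\\
(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\quad(i\neq j).
\end{gathered}
\end{equation}
Let $\cU_\Z$ be the subring of its enveloping algebra generated by the divided powers $e_i^{(n)}$, $f_i^{(n)}$ and by the $\binom{h_i}{n}$.
We use the following facts from \cite{Tits,Mathieu89,Rousseau}; see also \cite[Chapters 7 and 8]{MarquisBook}.

\begin{itemize}
\item We have $\cU_\Z=\cU^-_\Z\otimes\cU^0_\Z\otimes\cU^+_\Z$, where the three factors are free $\Z$-modules generated as rings by the $f_i^{(n)}$, the $\binom{h_i}{n}$ and the $e_i^{(n)}$. The products $\prod_i\binom{h_i}{n_i}$ form a basis of $\cU^0_\Z$.
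\item The graded dual of the Hopf algebra $\cU^+_\Z$ is a polynomial ring $\Z[\xi_b]$ in homogeneous variables. For each positive root $\beta$, exactly $\mult(\beta)=\dim\mathfrak g_\beta$ of them have weight $\beta$.
\end{itemize}

The spectrum of $\Z[\xi_b]$ is the group scheme $U=U^{ma+}$, and $P=U(\F_q)$.
Its points are the group-like elements of the completion of the Hopf algebra with respect to the height.
The simple root groups consist of the $x_i(t)=\sum_nt^ne_i^{(n)}$.
The subgroup $P_{I'}$ consists of the elements of $P$ whose weights are supported in $I'$.

We omit the index $\Z$ after extending scalars to $k$, and we write $\cO=k[\xi_b]$.
In $\cU^+$, the Hopf adjoint action satisfies
\begin{equation}\label{eq:ad}
e_l^{(n)}y=\sum_{a=0}^n\big(\ad(e_l^{(a)})y\big)\,e_l^{(n-a)}.
\end{equation}

\begin{Not}
Let $\fu\subset\cU^+$ be the annihilator of the ideal $(\xi_b^p)$ of $\cO$.
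It is the restricted enveloping algebra of $\mathrm{Lie}(U_k)$, and its character is
\begin{equation}\label{eq:chu}
\sum_\beta\dim(\fu_\beta)\,e^\beta=\prod_{\beta>0}\Big(\frac{1-e^{p\beta}}{1-e^\beta}\Big)^{\mult(\beta)}.
\end{equation}
The subalgebra $\fu$ is stable under the adjoint action of $\cU^+$.
The Frobenius endomorphism of $U_k$ induces a surjection $\mathrm{Fr}:\cU^+\to\cU^+$. It maps $e_i^{(pn)}$ to $e_i^{(n)}$, and its kernel is $\cU^+\fu_+$.
Here and below, the index $+$ denotes the augmentation ideal.
These are the usual properties of Frobenius kernels \cite[I.9]{Jantzen}, applied to the finite-dimensional quotients of $U_k$.
\end{Not}

\begin{Lem}\label{lem:curtis}
Let $\fu'\subset\fu$ be the subalgebra generated by the $e_i$.
Let $N$ be a $\cU^+$-module generated by vectors $v_s$ such that $e_i^{(n)}v_s=0$ for all $i$ and all $n\geq p$.
Then $N=\sum_s\fu'v_s$.
\end{Lem}

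\begin{proof}
Let $a\geq1$. The element $\ad(e_l^{(a)})e_j$ is zero if $j=l$ or $a>|a_{lj}|$.
Otherwise $a<p$, and it equals $(\ad e_l)^ae_j/a!$.
Hence $\fu'$ is stable under each $\ad(e_l^{(a)})$.
Moreover $e_l^{(n)}v_s\in\fu'v_s$ for every $n$.
By (\ref{eq:ad}), the space $\sum_s\fu'v_s$ is therefore stable under $\cU^+$.
\end{proof}

\subsection{Demazure modules}\label{sec:demazure}

Fix a dominant weight $\lambda$, and let $\rho$ be the weight taking the value $1$ on each $h_i$.
Modules are graded by $\lambda+Q$, and $\binom{h_i}{n}$ acts in degree $\mu$ by $\binom{\mu(h_i)}{n}$.
Let $L(\lambda)$ be the $\mathfrak g$-module generated by a vector $v$ of weight $\lambda$ with the relations $e_iv=0$ and $f_i^{\lambda(h_i)+1}v=0$.
For $w$ in the Weyl group $W$, let $v_w$ generate the component of weight $w\lambda$ of $\cU_\Z v$. The \textbf{Demazure module} is $L_w=(\cU^+_\Z v_w)\otimes k$.

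We set $\cU(\mathfrak b)=\cU^0\cU^+$ and $\cU(\mathfrak p_l)=\bigoplus_nf_l^{(n)}\cU(\mathfrak b)$.
For a finite-dimensional $\cU(\mathfrak b)$-module $N$, let $D_lN$ be the largest finite-dimensional quotient of $\cU(\mathfrak p_l)\otimes_{\cU(\mathfrak b)}N$. This is the \textbf{Joseph functor}.
The dual of $D_{l_1}\cdots D_{l_r}k_\lambda$ is the space of sections of the line bundle attached to $\lambda$ on a Bott-Samelson variety over $k$.

\begin{Thm}[Kumar, Mathieu]\label{thm:KM}
Let $A$ be any generalized Cartan matrix.
\begin{enumerate}
\item[(1)] \cite{Kumar,Mathieu88} The character of $L(\lambda)$ is
$$\sum_{w\in W}(-1)^{\ell(w)}e^{w(\lambda+\rho)-\rho}\Big/\prod_{\beta>0}(1-e^{-\beta})^{\mult(\beta)}.$$
\item[(2)] \cite{Mathieu88,Mathieu89} In any characteristic, if $w=s_{l_1}\cdots s_{l_r}$ is a reduced expression, then $D_{l_1}\cdots D_{l_r}k_\lambda\simeq L_w$.
\end{enumerate}
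\end{Thm}

If $s_lw<w$, then $L_w$ is a $\cU(\mathfrak p_l)$-module, so that $D_lL_w=L_w$.
Hence, for \emph{any} sequence $l_1,\dots,l_r$, the module $D_{l_1}\cdots D_{l_r}k_\lambda$ is a Demazure module. In particular, its character is bounded by that of $L(\lambda)$.

From now on, $\lambda=(p-1)\rho$.

\begin{Cor}\label{cor:steinberg}
We have $\dim L(\lambda)_{\lambda-\beta}=\dim\fu_\beta$ for all $\beta$, and the algebra $\fu$ is generated by the $e_i$.
\end{Cor}

\begin{proof}
The first assertion follows from (\ref{eq:chu}) and Theorem \ref{thm:KM}(1), applied to $\lambda$ and to $0$.
In $(\cU_\Z^-v)\otimes k$, we have $f_i^{(n)}v=0$ for $n\geq p$.
Exchanging the $e_i$ with the $f_i$, Lemma \ref{lem:curtis} gives $\dim\fu'_\beta\geq\dim L(\lambda)_{\lambda-\beta}$. Hence $\fu'=\fu$.
\end{proof}

\subsection{Action of the rank $1$ subgroups on the Serre algebra}\label{sec:rankone}

Let $\tg$ be the Lie algebra \emph{over $k$} defined by the relations (\ref{eq:serre}).
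It may be larger than the reduction of $\mathfrak g$ modulo $p$.
Let $\fF$ be the free associative $k$-algebra on variables $X_i$ of weight $\alpha_i$. We set
$$R_{ij}=(\ad X_i)^{1-a_{ij}}X_j\quad(i\neq j),\qquad S=\fF/(R_{ij}),$$
and we write $e_i$ for the image of $X_i$ in $S$.
The usual proof of the triangular decomposition \cite[\S\S1.2 and 3.3]{Kac} works over any field. It gives
$U(\tg)=S^-\otimes k[h_i]\otimes S$, where $S^-$ is the copy of $S$ generated by the $f_i$.

For a derivation $\delta$, we write $\Exp(t\delta)=\sum_{n<p}t^n\delta^n/n!$.

\begin{Lem}\label{lem:sl2}
For each $l\in I$, there is a rational action of $\SL_2(k)$ on $\tg$ by automorphisms, with the following properties.
\begin{enumerate}
\item[(1)] The unipotent matrices, denoted by $x_l(t)$ and $x_{-l}(t)$, act on each of the generators $e_j,f_j,h_j$ as $\Exp(t\ad e_l)$ and $\Exp(t\ad f_l)$. The diagonal torus acts according to the grading.
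\item[(2)] If $j\neq l$, then $x_j(s)$ commutes with $x_{-l}(t)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $\delta^{n_s+1}y_s=0$ for $s=1,\dots,r$ and that $\sum n_s<p$.
By the Leibniz rule, $\Exp(t\delta)$ maps any iterated bracket of $y_1,\dots,y_r$ to the same bracket of their images.
For $\delta=\ad e_l$, we can take $n_s=|a_{lj}|$ for $e_j$ with $j\neq l$, $n_s=1$ for $h_j$, $n_s=2$ for $f_l$, and $n_s=0$ for the other generators.
In each bracket occurring in (\ref{eq:serre}), the sum of the $n_s$ is at most
$\max\big(M(M+2),\,2M+2,\,3\big)<p$.
Hence the formula in (1) defines an endomorphism $x_l(t)$ of $\tg$. The same holds for $x_{-l}(t)$.

Let $Y$ be the span of $e_l$, $f_l$, the $h_j$, and the elements $(\ad e_l)^ne_j$ and $(\ad f_l)^nf_j$ for $j\neq l$.
By the same remark, $x_l(t)$ and $x_{-l}(t)$ act on $Y$ by truncated exponentials.
As a module over $\langle e_l,h_l,f_l\rangle$, the space $Y$ is a direct sum of the adjoint module, of trivial modules spanned by the $h_j-\frac12a_{jl}h_l$, and of simple modules of highest weights $|a_{lj}|<p$.
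Thus the truncated exponentials generate a rational action of $\SL_2(k)$ on $Y$.
Since $Y$ generates $\tg$, we get a rational action on $\tg$.

Finally, if $j\neq l$, then $x_j(s)$ fixes $f_l$ and $x_{-l}(t)$ fixes $e_j$.
Hence both composites map a generator $y$ to $\Exp(s\ad e_j)\Exp(t\ad f_l)y$.
\end{proof}

\begin{Not}
On $U(\tg)$, we write $x_l(t)=\sum_nt^nE_l^{(n)}$ and $x_{-l}(t)=\sum_nt^nF_l^{(n)}$.
These operators have weights $n\alpha_l$ and $-n\alpha_l$. They satisfy the relations of the divided powers of $\SL_2$, and $E_l^{(1)}=\ad e_l$.
The operators $E_l^{(n)}$ preserve $S$.
The surjection $S\to\fu$ given by Corollary \ref{cor:steinberg} intertwines $E_l^{(n)}$ with $\ad(e_l^{(n)})$, as one checks for $x_l(t)$ on the generators.
We denote its kernel by $\bar J$.
\end{Not}

\section{Relations of the restricted enveloping algebra}

\subsection{Central elements}\label{sec:central}

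\begin{Def}
Let $\cZ^+\subset S$ be the smallest subspace containing the $e_i^p$ and stable under all the $E_l^{(n)}$.
We define $\cZ^-\subset S^-$ in the same way from the $f_i^p$ and the $F_l^{(n)}$.
Let $\cZ^0$ be the span of the $h_i^p-h_i$, and let $\cZ=\cZ^-+\cZ^0+\cZ^+$.
\end{Def}

\begin{Lem}\label{lem:central}
The space $\cZ$ is central in $U(\tg)$, its weights lie in $pQ$, and it is stable under all the $x_{\pm l}(t)$. Moreover $\cZ^+\subset\bar J$.
\end{Lem}

\begin{proof}
The elements $e_i^p$, $f_i^p$ and $h_i^p-h_i$ commute with the generators.
The center is stable under automorphisms, hence under the $E_l^{(n)}$ and $F_l^{(n)}$. Thus $\cZ$ is central.
If $p\nmid n$, then $E_l^{(n)}=\frac1n(\ad e_l)E_l^{(n-1)}$ vanishes on the center, and so does $F_l^{(n)}$. This gives the assertion on weights.
Since $e_i^p=0$ in $\cU^+$, we have $\cZ^+\subset\bar J$.

It remains to prove stability. By symmetry, it suffices to show that $E_l^{(n)}$ maps $\cZ^-+\cZ^0$ into $\cZ$.
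In a restricted Lie algebra, the map $y\mapsto y^p-y^{[p]}$ is $p$-semilinear.
Applying this to $\langle e_l,h_l,f_l\rangle$ and to $\langle h_j,e_l\rangle$, we get
$$x_l(t)f_l^p=f_l^p+t^p(h_l^p-h_l)-t^{2p}e_l^p,\qquad x_l(t)(h_j^p-h_j)=h_j^p-h_j-a_{jl}t^pe_l^p.$$
Moreover $x_l(t)$ fixes $f_j^p$ for $j\neq l$.
Let $\cZ'=\cZ^-+\cZ^0+\sum_ike_i^p$.
These formulas show that $E_l^{(n)}$ maps $\cZ^0$ and each $f_i^p$ into $\cZ'$. The symmetric formulas show that $\cZ'$ is stable under all the $F_j^{(a)}$.

Now let $\Phi$ be a monomial in the $F_j^{(a)}$.
By Lemma \ref{lem:sl2}(2) and the relations of $\SL_2$, the element $E_l^{(n)}\Phi f_i^p$ is a linear combination of elements $\Phi'E_l^{(n')}f_i^p$, where $\Phi'$ is another such monomial. Hence it lies in $\cZ'$.
\end{proof}

\subsection{The Steinberg module}\label{sec:steinberg}

\begin{Prop}\label{prop:kernel}
The ideal $\bar J$ is generated by $\cZ^+$.
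\end{Prop}

We prove this by bounding the dimension of a module.
Let $V$ be the quotient of $U(\tg)$ by the left ideal generated by the $e_i$, the $h_i+1$ and $\cZ$. Let $v\in V$ be the class of $1$, placed in degree $\lambda=(p-1)\rho$.
The spaces $\cZ^+$ and $\cZ^0$ are central and kill the generator of the Verma module. Hence
\begin{equation}\label{eq:V}
V\simeq S^-/S^-\cZ^-.
\end{equation}

\begin{Lem}\label{lem:Vsl2}
For each $l$, there is a rational action of $\SL_2(k)$ on $V$, compatible with the grading and with the action on $U(\tg)$ of Lemma \ref{lem:sl2}, whose differential is the action of $\langle e_l,h_l,f_l\rangle$.
If $j\neq l$, then $x_j(s)$ and $x_{-l}(t)$ commute on $V$.
\end{Lem}

\begin{proof}
The vectors $f_l^nv$ with $n<p$ span the Steinberg module $\mathrm{St}_l$ of $\langle e_l,h_l,f_l\rangle$, on which $\SL_2(k)$ acts.
For $g\in\SL_2(k)$ and $y\in U(\tg)$, we want to set $g(yv)=g(y)\,gv$.
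Since $\cZ$ is stable under $g$, we only have to check that $gv$ is killed by the $g(e_j)$ and the $g(h_j+1)$.

For $j=l$, this holds in $\mathrm{St}_l$.
Let $j\neq l$. The element $g(e_j)$ is a combination of the $(\ad e_l)^ne_j$, which kill $\mathrm{St}_l$ because the weights of $V$ are at most $\lambda$.
The element $h_j-\frac12a_{jl}h_l$ is fixed by $g$ and acts on $\mathrm{St}_l$ by a scalar, which settles the case of $h_j+1$.
Thus $V$ is an equivariant quotient of the rational module $U(\tg)\otimes\mathrm{St}_l$.

For $j\neq l$, the operators $x_j(s)$ and $x_{-l}(t)$ commute on $U(\tg)$, and both composites map $v$ to $\sum_{n<p}t^nf_l^nv/n!$. Hence they commute on $V$.
\end{proof}

We keep the notation $E_l^{(n)}$ and $F_l^{(n)}$ for the coefficients of $x_{\pm l}(t)$ acting on $V$.

\begin{Lem}\label{lem:Vparabolic}
The operators $E_i^{(n)}$ and the grading make $V$ a $\cU(\mathfrak b)$-module.
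For each $l$, the operators $F_l^{(n)}$ extend this structure to that of a locally finite $\cU(\mathfrak p_l)$-module.
\end{Lem}

\begin{proof}
Let $y$ be a homogeneous noncommutative polynomial in symbols $e_i^{(n)}$, of positive height, which vanishes in $\cU^+$.
We show by induction on the height that $y$ acts on $V$ by zero.
The relations
$$[e_i^{(n)},f_j]=\delta_{ij}\,e_i^{(n-1)}(h_j+n-1),\qquad [h_j,e_i^{(n)}]=na_{ji}\,e_i^{(n)}$$
hold both in $\cU$ and on $V$.
They give an identity $[y,f_j]=y'h_j+y''$, valid in both places, where $y'$ and $y''$ are polynomials of smaller height.
By the triangular decomposition of $\cU$, the polynomials $y'$ and $y''$ vanish in $\cU^+$. Hence they act on $V$ by zero.
So $y$ commutes with all the $f_j$. Since it kills $v$, it kills $V$.

Consider the algebra generated by $\cU(\mathfrak b)$ and by elements $f_l^{(n)}$ of weight $-n\alpha_l$, subject to the relations of $\SL_2$ and to $[e_j^{(a)},f_l^{(n)}]=0$ for $j\neq l$.
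It is spanned by the $f_l^{(n)}\cU(\mathfrak b)$, so it is equal to $\cU(\mathfrak p_l)$.
By Lemma \ref{lem:Vsl2}, it acts on $V$.
The action is locally finite, because the weights of $V$ are bounded above and the action of $\SL_2(k)$ is rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
For any sequence $l_1,\dots,l_r$, Lemma \ref{lem:Vparabolic} shows that the subspace
$\cU(\mathfrak p_{l_1})\cdots\cU(\mathfrak p_{l_r})v$ is a quotient of $D_{l_1}\cdots D_{l_r}k_\lambda$.
These subspaces form a directed family, by concatenation of sequences, and their union is $V$.
By Theorem \ref{thm:KM} and Corollary \ref{cor:steinberg}, we obtain
$$\dim V_{\lambda-\beta}\leq\dim L(\lambda)_{\lambda-\beta}=\dim\fu_\beta.$$
By (\ref{eq:V}) and symmetry, the left-hand side is $\dim(S/S\cZ^+)_\beta$.
Hence the surjection $S/S\cZ^+\to\fu$ is an isomorphism.
\end{proof}

\subsection{Generation of the relations by divided powers}\label{sec:generation}

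Let $\cH=\bar J/(S_+\bar J+\bar JS_+)$. This is the space of those relations of $\fu$ which are needed in addition to the Serre relations.
By Proposition \ref{prop:kernel}, it is the image of $\cZ^+$. In particular, its weights lie in $pQ$.

\begin{Prop}\label{prop:generation}
The space $\cH$ is spanned by the classes of the $e_i^p$ and of the elements $E_l^{(p)}\zeta$, where $l\in I$ and $\zeta\in\cZ^+$.
\end{Prop}

\begin{proof}
Since $\bar J\subset S_+^2$, the five-term exact sequence gives a surjection $\mathrm{Tor}_2^{\fu}(k,k)\to\cH$, which is equivariant for every $x_l(t)$.
The adjoint action of $\cU^+$ on $\fu$ induces an action on the bar complex, hence on $\mathrm{Tor}_2^{\fu}(k,k)$.
Therefore $\cH$ is a $\cU^+$-module, on which $e_l^{(n)}$ acts as $E_l^{(n)}$.
By definition of $\cZ^+$, it is generated by the classes of the $e_i^p$.

The $e_l$ act on $\cH$ by zero, and they generate $\fu$.
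Thus the action factors through $\mathrm{Fr}$. We get a second action of $\cU^+$, in which $e_l^{(n)}$ acts as $E_l^{(pn)}$.
The polynomial $x_l(t)e_i^p=(x_l(t)e_i)^p$ has degree at most $pM<p^2$ in $t$. So $E_l^{(pn)}e_i^p=0$ for $n\geq p$.
By Lemma \ref{lem:curtis}, applied to the second action, $\cH$ is generated by the $e_i^p$ under the operators $E_l^{(p)}$ alone.
\end{proof}

\section{Computation in the completed group algebra}\label{sec:group}

Let $\Lambda=k[[P]]$ be the completed group algebra of $P$.
To handle the field $\F_q$, we use the matrix $\widehat A$, which is the direct sum of $m$ copies of $A$. It is indexed by $\widehat I=I\times\Z/m\Z$ and has the same constant $M$.
\emph{In this section, the objects $Q$, $\cO$, $\cU^+$, $\fu$, $\fF$, $S$, $\cZ^+$, $\bar J$ and $\cH$ are those attached to $\widehat A$.}
We set $\sigma(i,c)=(i,c+1)$.

\subsection{Leading terms}\label{sec:degeneration}

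The group scheme attached to $\widehat A$ is $U^{m}$, with coordinates $\xi_{b,c}$.
We embed $P$ in $U^m(k)$ by the formula $\xi_{b,c}(g)=\xi_b(g)^{p^c}$. This is a group homomorphism, since $U$ is defined over $\F_p$.
Let $\widehat\cU^+$ and $\widehat\fF$ be the completions with respect to the height.
For a subspace $N$ of one of them, let $\gr N$ be the span of the parts of lowest height of the elements of $N$.

\begin{Lem}\label{lem:gr}
The algebra $\Lambda$ is a closed subalgebra of $\widehat\cU^+$, and $\gr\Lambda=\fu$.
\end{Lem}

\begin{proof}
The ring of locally constant functions from $P$ to $k$ is $\cO/\mathfrak a$, where $\mathfrak a=(\xi_{b,c}^p-\xi_{b,c+1})$.
Hence $\Lambda$ is the annihilator of $\mathfrak a$ in $\widehat\cU^+$, the dual of $\cO$.
The monomials with exponents less than $p$ form a basis of $\cO/\mathfrak a$, and reduction modulo $\mathfrak a$ does not increase the height.
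So the parts of highest height of the elements of $\mathfrak a$ span the ideal $(\xi_{b,c}^p)$.
Taking annihilators gives $\gr\Lambda=\fu$.
\end{proof}

\begin{Def}
For $l\in\widehat I$, let $\theta_l=p\alpha_l-\alpha_{\sigma l}$. These weights are pairwise distinct and have height $p-1$.
Let $\Theta$ be the monoid that they generate.
An element $y$ of $\widehat\cU^+$ or $\widehat\fF$ is \textbf{of type $\nu$} if all its weights lie in $\nu+\Theta$.
We denote by $y_\mu$ its component of weight $\mu$.
\end{Def}

For $j=(i,c)\in\widehat I$, we define
$$\varepsilon_j=-\sum_{s\in\F_q^\times}s^{-p^c}\,x_i(s)\ \in\ k[P_{\{i\}}]\subset\Lambda.$$

\begin{Lem}\label{lem:epsilon}
The element $\varepsilon_j$ is of type $\alpha_j$, and its component of weight $\alpha_j$ is $e_j$.
Its component of weight $\alpha_j+\theta_l$ is $e_l^{(p)}$ if $j=\sigma l$, and is zero otherwise.
\end{Lem}

\begin{proof}
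In $\widehat\cU^+$, we have $x_i(s)=\prod_{a=0}^{m-1}\sum_ns^{np^a}e_{(i,a)}^{(n)}$.
Hence $\varepsilon_j$ is the sum of the monomials $\prod_ae_{(i,a)}^{(n_a)}$ such that $\sum_an_ap^a\equiv p^c \pmod{q-1}$.
If some $n_a$ is at least $p$, then subtracting $\theta_{(i,a)}$ from the weight preserves this congruence and lowers the height.
If all the $n_a$ are less than $p$, the congruence forces the weight to be $\alpha_j$.
This proves the first assertion, and the second can be read on the formula.
\end{proof}

Let $\pi:\widehat\fF\to\Lambda$ be the continuous homomorphism mapping $X_j$ to $\varepsilon_j$.
It preserves types. Let $J$ be its kernel, let $\fm$ be the maximal ideal of $\widehat\fF$, and let $J_0$ be the kernel of $\fF\to\fu$.
By Lemma \ref{lem:gr} and Corollary \ref{cor:steinberg}, the map $\pi$ is surjective and $\gr J\subset J_0$.

\begin{Lem}\label{lem:lift}
Let $z\in J_0$ be homogeneous of weight $\nu$. There exists $\widetilde z\in J$ of type $\nu$ such that $\widetilde z_\nu=z$.
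We call it a \textbf{lift} of $z$. In particular, $\gr J=J_0$.
\end{Lem}

\begin{proof}
Let $y$ be of type $\nu$, with $y_\nu=z$ and $\pi(y)\neq0$.
The part of lowest height of $\pi(y)$ lies in $\fu$, and its weights lie in $(\nu+\Theta)\setminus\{\nu\}$.
We subtract from $y$ an element of $\fF$ having the same weights and mapping to this part.
The result is still of type $\nu$, and its image under $\pi$ starts at a greater height.
Starting from $y=z$, this process converges to a lift.
\end{proof}

\subsection{Inversion of the commutation relations}\label{sec:inversion}

Let $\cR\subset J_0$ consist of the $X_j^p$ and of the Serre elements $R_{ij}$, for $i,j\in\widehat I$. When $a_{ij}=0$, we keep only one of the two opposite elements $R_{ij}$ and $R_{ji}$.
We choose a lift $\widetilde R$ of each $R\in\cR$.

\begin{Prop}\label{prop:ideal}
The closed ideal $J$ is generated by the $\widetilde R$, for $R\in\cR$.
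\end{Prop}

Let $\cK\subset J$ be the closed ideal generated by the $\widetilde R$ and by $\fm J+J\fm$.
We will show that the elements $E_l^{(p)}\zeta$ of Proposition \ref{prop:generation} are leading terms of elements of $\cK$.

\begin{Lem}\label{lem:derivation}
For $l\in\widehat I$, the formula
$$\delta_l(y)=\sum_{a=1}^pE_l^{(a)}(y)\,\frac{e_l^{p-a}}{(p-a)!}$$
defines a derivation of $S$, which lifts the derivation $[e_l^{(p)},\cdot\,]$ of $\fu$.
We have $\delta_l(e_{\sigma l})=0$, and $\delta_l(\zeta)=E_l^{(p)}\zeta$ for all $\zeta\in\cZ^+$.
\end{Lem}

\begin{proof}
For $n<p$, we have $E_l^{(n)}=(\ad e_l)^n/n!$, so the identity (\ref{eq:ad}) holds in $S$ for these $n$.
We expand $\delta_l(yy')$ by means of $E_l^{(a)}(yy')=\sum_bE_l^{(b)}(y)E_l^{(a-b)}(y')$.
The terms with $b=0$ give $y\delta_l(y')$.
By (\ref{eq:ad}) with $n=p-b$, the terms with a given $b\geq1$ add up to $E_l^{(b)}(y)\frac{e_l^{p-b}}{(p-b)!}y'$.
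Hence $\delta_l$ is a derivation. It lifts $[e_l^{(p)},\cdot\,]$ by (\ref{eq:ad}) with $n=p$.

The index $\sigma l$ is either equal to $l$ or lies in another copy of $I$. In both cases $x_l(t)$ fixes $e_{\sigma l}$.
Finally, the operators $E_l^{(a)}$ with $0<a<p$ kill the central element $\zeta$.
\end{proof}

\begin{Lem}[Commutator of a relation with a simple root group]\label{lem:commutator}
Let $\zeta\in\cZ^+$ be homogeneous of weight $p\gamma$, let $l\in\widehat I$, and set $\nu=p\gamma+\alpha_{\sigma l}$.
There exists $y\in\cK$ of type $\nu$ such that $y_\nu=0$ and such that $y_{\nu+\theta_l}$ has the same class in $\cH$ as $E_l^{(p)}\zeta$.
\end{Lem}

\begin{proof}
Let $j=\sigma l$. Choose $z\in\fF$, homogeneous, mapping to $\zeta$. Then $z\in J_0$, and we choose a lift $\widetilde z$.
Since $\zeta$ is central in $S$, we can write in $\fF$
$$[X_j,z]=\sum_sa_sR_sb_s,$$
where the $R_s\in\cR$ are Serre elements, the $a_s,b_s$ are homogeneous, and each term has weight $\nu$.
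The weight $\nu$ has a coordinate at least equal to $p$, whereas the weight of $R_s$ has none. Hence $a_s$ and $b_s$ are not both scalars.
We set
$$y=[X_j,\widetilde z]-\sum_sa_s\widetilde R_sb_s.$$
This element lies in $\cK$, is of type $\nu$, and satisfies $y_\nu=0$.

\textbf{First step: reduction to the first order.}
Let $t$ be a central variable with $t^2=0$.
For an element $x$ of type $\mu$, we set $x^{[1]}=x_\mu+t\,x_{\mu+\theta_l}$. This operation is multiplicative.
Let $B=S[T;\delta_l]$ be the Ore extension, in which $Tw=wT+\delta_l(w)$ for $w\in S$.
By Lemma \ref{lem:derivation}, the map $S\to\fu$ extends to a homomorphism $\omega:B[t]\to\cU^+[t]$ with $\omega(T)=e_l^{(p)}$.
We define $\varphi:\fF[t]\to B[t]$ by
$$\varphi(X_j)=e_j+tT,\qquad\varphi(X_i)=e_i\quad(i\neq j).$$
By Lemma \ref{lem:epsilon}, we have $\omega\varphi(x^{[1]})=\pi(x)^{[1]}$. This is zero if $x\in J$.

\textbf{Second step: the first order term of a relation.}
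Let $\partial$ be the derivation of $\fF$ with $\partial X_i=\delta_{ij}$.
It kills the Serre elements, so it is defined on $S$.
It is also compatible with the derivation $(\mathrm{id}\otimes\xi)\circ\Delta$ of $\cU^+$, where $\Delta$ is the coproduct and $\xi\in\cO$ is the coordinate dual to $e_j$. Hence $\partial\bar J\subset\bar J$.
We use a bar to denote images in $S$. Moving $T$ to the right, we get
$$\varphi(x^{[1]})=\overline{x_\mu}+t\big(\partial(\overline{x_\mu})\,T+w(x)\big),\qquad\text{with }w(x)\in S.$$
If $x\in J$, then $\overline{x_\mu}$ and $\partial(\overline{x_\mu})$ lie in $\bar J$. Applying $\omega$, we deduce that $w(x)\in\bar J$.
In particular,
$$\varphi(\widetilde R_s^{[1]})=t\,w(\widetilde R_s),\qquad\varphi(\widetilde z^{[1]})=\zeta+t\big(\partial(\zeta)T+w(\widetilde z)\big).$$

\textbf{Third step: the commutator.}
The elements $\zeta$ and $\partial(\zeta)$ are central in $S$, and $T$ commutes with $e_j$. Therefore
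\begin{align*}
t\,\overline{y_{\nu+\theta_l}}&=\big[e_j+tT,\ \zeta+t\big(\partial(\zeta)T+w(\widetilde z)\big)\big]-t\sum_s\overline{a_s}\,w(\widetilde R_s)\,\overline{b_s}\\
&=t\Big(\delta_l(\zeta)+[e_j,w(\widetilde z)]-\sum_s\overline{a_s}\,w(\widetilde R_s)\,\overline{b_s}\Big).
\end{align*}
The last two terms in the parentheses lie in $S_+\bar J+\bar JS_+$, and $\delta_l(\zeta)=E_l^{(p)}\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
By Lemma \ref{lem:lift}, the space $\gr\cK$ contains $\fF_+J_0+J_0\fF_+$ and $\cR$.
Hence it contains the kernel of $J_0\to\cH$, and its image $\cH'$ in $\cH$ contains the classes of the $e_i^p$.

Let $\zeta$, $l$ and $y$ be as in Lemma \ref{lem:commutator}.
Since $y_\nu=0$, the sum $\sum_{i\in\widehat I}y_{\nu+\theta_i}$ lies in $\gr\cK$, and each of its terms lies in $J_0$.
For $i\neq l$, the weight $\nu+\theta_i$ is congruent to $\alpha_{\sigma l}-\alpha_{\sigma i}\neq0$ modulo $pQ$. So the corresponding term vanishes in $\cH$.
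Thus $\cH'$ contains the class of $E_l^{(p)}\zeta$.

By Proposition \ref{prop:generation}, we get $\cH'=\cH$, that is, $\gr\cK=J_0=\gr J$.
Since $\cK$ is closed, it equals $J$.
By Nakayama's lemma, the $\widetilde R$ generate $J$.
\end{proof}

\section{Presentation of a maximal pro-$p$ subgroup}\label{sec:presentation}

We recall that Hypothesis \ref{hyp} is in force, and we keep the notation of Section \ref{sec:group}.

\subsection{Minimal number of relations}

\begin{Thm}\label{thm:main}
Let $\widetilde P$ be the colimit, in the category of pro-$p$ groups, of the groups $P_{I'}$ with $|I'|\leq2$ and of their inclusions.
Then the natural map $\widetilde P\to P$ is an isomorphism.
Moreover, $d(P)=d$ and $r(P)=\frac{d(d+1)}{2}+m\,n_A$, where $d=m|I|$.
\end{Thm}

\begin{proof}
Each $R\in\cR$ involves only variables indexed by $I'\times\Z/m\Z$, for some $I'\subset I$ with $|I'|\leq2$.
Applying Lemma \ref{lem:lift} to the corresponding submatrix, we choose $\widetilde R$ in these variables. It is then a relation of $k[[P_{I'}]]$.
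Each algebra $k[[P_{I'}]]$ is topologically generated by the corresponding $\varepsilon_j$.
Hence $X_j\mapsto\varepsilon_j$ defines a surjection $\widehat\fF\to k[[\widetilde P]]$, which kills all the $\widetilde R$.
By Proposition \ref{prop:ideal}, the map $k[[\widetilde P]]\to\Lambda$ is an isomorphism. So is $\widetilde P\to P$.

Since $J\subset\fm^2$, we have $d(P)=|\widehat I|=d$. The space $H^2(P,k)=\mathrm{Ext}^2_\Lambda(k,k)$ is dual to the quotient of $J$ by the closure of $\fm J+J\fm$.
This quotient is spanned by the $\widetilde R$. Let us show that they are linearly independent in it.

The elements of $\cR$ have heights between $2$ and $p$. Hence $\widetilde R-R$ involves only heights at least $2+(p-1)$.
Suppose that $\sum_Rc_R\widetilde R$ lies in the closure of $\fm J+J\fm$.
Modulo heights greater than $p$, the sum $\sum_Rc_RR$ is then a combination of products $aR'b$, where $R'\in\cR$ and $a,b$ are monomials, not both equal to $1$.
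The weights of the elements of $\cR$ are pairwise incomparable for the coordinatewise order.
Taking the component having the weight of $R$, we get $c_R=0$.

Thus $r(P)=|\cR|$.
The set $\cR$ contains $d$ powers, one element for each pair in $\widehat I$, and a second element for each of the $m\,n_A$ pairs with a nonzero entry.
\end{proof}

\begin{Rq}[Some values]
The number $r(P)$ depends only on $m$ and on the graph underlying the Dynkin diagram. For example:
$$\begin{array}{|l|c|c|c|}
\hline
\text{Diagram}&d(P)&r(P)&\text{Assumption}\\
\hline
\text{connected, of rank }2&2m&2m(m+1)&p\geq5,\ p>M(M+2)\\
\hline
\text{triangle with }M=2&3m&\frac92m(m+1)&p\geq11\\
\hline
\text{triangle with }M=3&3m&\frac92m(m+1)&p\geq17\\
\hline
E_{10}&10m&50m^2+14m&p\geq5\\
\hline
\end{array}$$
\end{Rq}

\begin{Rq}[The assumption $p>M$ is not sufficient]\label{rq:sharp}
Let $q=p\geq5$ and $I=\{1,2,3\}$. Let $a_{13}=a_{23}=2-p$, and let all other off-diagonal entries be $-1$.
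Then $M=p-2$, and $A$ is $2$-spherical when $p=5$.
Write $x_i=x_i(1)$. The group $H=P_{\{1,2\}}$ has order $p^3$.
Let $N$ be the quotient of $\F_p[H]$ by the left ideal generated by $(x_1-1)^{p-1}$ and $(x_2-1)^{p-1}$.
These are the sums of the elements of $\langle x_1\rangle$ and $\langle x_2\rangle$, so $\dim N=p^3-2p^2+1$.

For $i=1,2$, the quotient of $P_{\{i,3\}}$ by the weights of degree at least $2$ in $\alpha_3$ is $\F_p[x_i]/(x_i-1)^{p-1}\rtimes\langle x_i\rangle$.
Hence $\widetilde P$ surjects onto $N\rtimes H$.
On the other hand, the Lie algebra of $P$ is generated by the $e_i$ because $p>M$ \cite{Rousseau,CR}.
So the Lie algebra of the kernel of $P\to H$ is generated by its part of degree $1$ in $\alpha_3$.
This part has dimension $(p-1)^3$, that of the simple complex $\mathfrak{sl}_3$-module of highest weight $(p-2,p-2)$.
The kernel is thus generated by $(p-1)^3<\dim N$ elements, and $\widetilde P\to P$ is not an isomorphism.
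\end{Rq}

\subsection{Pro-$p$ completions}

\begin{Cor}\label{cor:csp}
Assume that $A$ is $2$-spherical.
\begin{enumerate}
\item[(1)] The maps $K\to\Gamma\to P$ identify $P$ with the pro-$p$ completions of $K$ and of $\Gamma$.
\item[(2)] The kernel of $K\to\Gamma$ is the intersection of the normal subgroups of $K$ of $p$-power index.
\item[(3)] If $A$ has a submatrix of rank $3$ which is not of finite type, then $K$ is not residually $p$.
\end{enumerate}
\end{Cor}

\begin{proof}
The pro-$p$ completion of $K$ is $\widetilde P$.
Since $A$ is $2$-spherical and $q\geq4$, the group $\Gamma$ is generated by the simple root groups \cite{AM}. So $K\to\Gamma$ is surjective.
Thus the isomorphism $\widetilde P\to P$ of Theorem \ref{thm:main} factors through a surjection from $\widetilde P$ onto the pro-$p$ completion of $\Gamma$.
This proves (1), and (2) follows because $\Gamma\subset P$.

For (3), killing the other root groups defines a retraction of $K$ onto the group attached to the submatrix. Hence we may assume that $|I|=3$ and that $W$ is infinite.
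Let $n_{ij}$ be the order of $s_is_j$, so that the sum of the three numbers $1/n_{ij}$ is at most $1$.
The coset graph of $P_{\{i,j\}}$ with respect to $P_{\{i\}}$ and $P_{\{j\}}$ is a subgraph of a generalized $n_{ij}$-gon. Its girth is therefore at least $2n_{ij}$.
So $K$ is the colimit of a non-positively curved triangle of finite groups, and each finite subgroup of $K$ is conjugate into some $P_{\{i,j\}}$ \cite[II.12.28 and II.2.8]{BH}.
But $\Gamma$ contains a subgroup of order $q^{\ell(w)}$ for every $w\in W$ \cite{Tits}.
Hence $K\to\Gamma$ is not injective, and we conclude by (2).
\end{proof}

\end{document}
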